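\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{O-minimality of canonical products}
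\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $s>0$ let $W_s$ be the canonical Weierstrass product with zeros
$-1,-2^s,-3^s,\ldots$, restricted to the positive real axis. We prove the
conjecture of Miller and Speissegger that the expansion of $\RR_\an$ by all the
$W_s$ with $s\notin\{4,6,8,\ldots\}$ is o-minimal. The proof gives a criterion
for o-minimality in terms of Stokes data which applies to other functions as
well. For example, the restrictions of $\log\Gamma$ to a set of non-vertical
rays in the upper half plane generate an o-minimal expansion of
$\RR_{\an,\exp}$ exactly when no two of the rays are mirror images in the
imaginary axis.
\end{abstract}

\maketitle

\section{Introduction}

For $s>0$ the canonical product of the sequence $(-n^s)_{n\geq1}$ is
$$W_s(x)=\prod_{n\geq1}\Bigl(1+\frac{x}{n^s}\Bigr)
\exp\Biggl(\sum_{j=1}^{\lfloor 1/s\rfloor}\frac{(-x)^j}{jn^{sj}}\Biggr).$$
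We regard it as a function on $(0,\infty)$. Thus $W_1(x)=e^{-\gamma x}/\Gamma(1+x)$
and $W_2(x)=\sinh(\pi\sqrt x)/(\pi\sqrt x)$. Miller and Speissegger showed that
each of $W_4,W_6,W_8,\ldots$ defines $\ZZ$ over the real field. The main
conjecture of their paper~\cite{MS} is that these are the only obstructions to
o-minimality.

\begin{conj}
\label{MSconj}
The expansion of $\RR_\an$ by all the functions $W_s$ with
$s\in(0,\infty)\smallsetminus\{4,6,8,\ldots\}$ is o-minimal.
\end{conj}

One can write $\log W_s(x)$ as an elementary function plus a remainder
$H_s(1/x)$, where $H_s$ is smooth at $0$ and has a divergent Taylor series
unless $s$ is an even integer. For $s<2$ the remainder is the Borel sum of that
series. Miller and Speissegger proved the conjecture for the range
$1\leq s\leq2$ by defining these $W_s$ in $(\RR_\cG,\exp)$, the o-minimal
structure which van den Dries and Speissegger built from multisummable
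series~\cite{DS}. They left open both $s<1$ and $s>2$.

For $s>2$ this approach cannot work. The remainder then differs from the
natural sum of its series by an exponentially small oscillating term, and
$(\RR_\cG,W_s)$ defines $\ZZ$ by~\cite[Theorem~1.4]{MS}. To our knowledge, $W_s$
was not known to generate an o-minimal structure for any single $s>2$.

We prove Conjecture~\ref{MSconj} in Theorem~\ref{main}. To see the oscillating
term one would have to cancel the divergent series lying above it, and we show
that no definable operation does so. More precisely, suppose that a formal
power series solution of a nondegenerate system of equations involving the
$H_s$ satisfies one more such equation. The Stokes phenomenon then forces the
extra equation to persist under every flat perturbation of the $H_s$ with
$1/s\notin\ZZ$. In particular it holds for the actual functions.

The principle that divergence can conceal oscillation is due to Rolin, Sanz and
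Sch\"afke~\cite{RSS}, who applied it to solutions of analytic differential
equations; see also~\cite{LSS}, and~\cite{LG} for generic smooth functions. We
follow~\cite{RSS} in reducing the problem to the theorem of Rolin, Speissegger
and Wilkie~\cite{RSW}, and in using the Ramis--Sibuya theorem together with the
relative Watson lemma. In~\cite{RSS} the differential equation serves to
eliminate derivatives and nested compositions. We have no such equation, so we
must treat all derivatives, implicitly defined arguments and arbitrary real
Gevrey orders at once. For this we use derivations attached to the individual
exponentials in a Stokes jump. They are modelled on \'Ecalle's alien
derivations~\cite{Ec}, although no resurgence theory is needed.

Section~\ref{back} states the results that we quote. Section~\ref{formal}
proves the statement about formal solutions, and Section~\ref{mt} deduces
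o-minimality from it. Section~\ref{cq} records two questions which remain open.

\section{Quasianalyticity}
\label{back}

An expansion of the ordered field of real numbers is \emph{o-minimal} if each
subset of $\RR$ definable in it, with parameters, has finitely many connected
components. It is \emph{polynomially bounded} if each definable function
$\RR\to\RR$ is eventually dominated by a power of $x$. We write $\RR_\an$ for
the expansion by the restrictions to $[-1,1]^n$ of the functions analytic near
that cube. \emph{Smooth} means $C^\infty$.

\begin{fact}[{\cite[\S\S3--5]{RSW}}]
\label{rsw}
Suppose that to each open set $U\subseteq\RR^n$, for every $n$, there is
assigned an algebra $\cC(U)$ of smooth functions which contains the analytic
functions, and that membership is a local property. Suppose also that
\begin{enumerate}
\item $\cC$ is closed under partial differentiation and composition;
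\item the implicit function theorem holds within $\cC$;
\item if $f$ is smooth and $(x_1-b)f\in\cC(U)$ for some $b\in\RR$, then
$f\in\cC(U)$;
\item a function in $\cC(U)$ whose Taylor series at a point is zero vanishes
near that point.
\end{enumerate}
Then the expansion of the real field by the restrictions to $[-1,1]^n$ of the
functions of class $\cC$ near that cube is o-minimal and polynomially bounded.
\end{fact}

\begin{fact}[\cite{Sp}]
\label{pfaff}
An o-minimal expansion of the real field remains o-minimal when $\exp$ is added.
\end{fact}

We also need two uniqueness theorems from asymptotic analysis. Sectors have
their vertex at $0$ and may lie on the Riemann surface of the logarithm, and all
estimates are for $t\to0$. A function is \emph{flat} if it is $O(|t|^K)$ for
every $K$. It \emph{decays at level $\kappa$} if it is
$O(\exp(-b|t|^{-\kappa}))$ for some $b>0$.

A \emph{cochain} on a closed interval of directions, or on the circle of all
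directions, consists of a subdivision into finitely many closed intervals and,
for each of them, a function holomorphic near $0$ on a slightly wider sector.
Its \emph{jumps} are the differences of adjacent functions near the dividing
rays.

\begin{fact}
\label{watson}
Let $1<\kappa<\kappa'$.
\begin{enumerate}
\item A flat cochain on the circle whose jumps decay at level $\kappa$ itself
decays at level $\kappa$.
\item Suppose that a cochain on an interval of length strictly between
$\pi/\kappa$ and $2\pi$ decays at level $\kappa$. If its jumps decay at level
$\kappa'$, then so does the cochain. If its jumps are zero, then so is the
cochain.
\end{enumerate}
\end{fact}

Part (1) is the Ramis--Sibuya theorem, combined with the fact that a function
with zero Gevrey expansion is exponentially small. Part (2) consists of the
relative Watson lemma of Malgrange and Ramis and the classical lemma of Watson.
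See~\cite{MR} or~\cite[Lemmas~4.6 and~4.7]{RSS}.

\section{Formal solutions}
\label{formal}

We first describe the functions to which the method applies. Their Taylor
series are built from the integral in the Abel--Plana summation formula.

\begin{notation}
For $\re v>0$, $s>0$ and $0<\arg\tau<2\pi$ put
$$\mu(v)=\int_0^\infty\frac{y^v\,dy}{e^{2\pi y}-1}
=\frac{\Gamma(1+v)\zeta(1+v)}{(2\pi)^{1+v}},\qquad
G_s(\tau)=-\int_0^\infty\frac{\log(1-\tau y^s)}{e^{2\pi y}-1}\,dy,$$
with the principal branch of the logarithm.
\end{notation}

\begin{lem}
\label{G}
The function $G_s$ continues analytically to $-s\pi/2<\arg\tau<2\pi+s\pi/2$ and
is asymptotic to $\sum_{k\geq1}\mu(sk)\tau^k/k$, uniformly on closed
subsectors. For $|\arg\tau|<s\pi/2$,
$$G_s(\tau)-G_s(e^{2\pi i}\tau)=i\sum_{n\geq1}\frac1n\exp(-2\pi n\tau^{-1/s}).$$
\end{lem}

\begin{proof}
Turning the path of integration to the ray $\arg y=\phi$, where $|\phi|<\pi/2$,
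continues $G_s$ to $0<\arg\tau+s\phi<2\pi$. On a closed sector which avoids the
positive axis we have $|\log(1-v)+\sum_{k<K}v^k/k|\leq C_K|v|^K$, and this gives
the expansion. For $\tau>0$ the two boundary values of the logarithm agree when
$y<\tau^{-1/s}$ and differ by $2\pi i$ when $y>\tau^{-1/s}$. So the difference in
question is $2\pi i\int_{\tau^{-1/s}}^\infty dy/(e^{2\pi y}-1)$, which is the
stated series. The identity extends by analytic continuation.
\end{proof}

\begin{Def}
Let $s>0$, and let $c:\RR\to\CC$ be $2\pi$-periodic with finite support in each
period. An \emph{Abel--Plana function} with \emph{exponent} $s$ and
\emph{symbol} $c$ is a smooth function $H:[0,\infty)\to\RR$, analytic on
$(0,\infty)$, whose Taylor series at $0$ is
$$\widehat H(u)=\sum_{k\geq1}\Bigl(\sum_{0\leq\beta<2\pi}c(\beta)e^{-ik\beta}\Bigr)
\frac{\mu(sk)}{k}u^k.$$
Its \emph{lateral sums} in the direction $\theta\in\RR$ are
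$$H^{\theta+}(u)=\sum_{\theta-2\pi<\beta\leq\theta}c(\beta)G_s(e^{-i\beta}u),\qquad
H^{\theta-}(u)=\sum_{\theta-2\pi\leq\beta<\theta}c(\beta)G_s(e^{-i\beta}u).$$
Its \emph{reduced symbol} is the function $\sigma(\vartheta)=c(s\vartheta)$ on
$\RR\smallsetminus(\frac\pi2+\pi\ZZ)$.
\end{Def}

By Lemma~\ref{G}, both lateral sums are holomorphic and asymptotic to
$\widehat H$ on the sector $|\arg u-\theta|<s\pi/2$, and there
\begin{equation}
\label{jump}
H^{\theta+}(u)-H^{\theta-}(u)
=ic(\theta)\sum_{n\geq1}\frac1n\exp\bigl(-2\pi ne^{i\theta/s}u^{-1/s}\bigr).
\end{equation}
As $\theta$ moves in an interval on which $c$ vanishes, the lateral sums are
analytic continuations of one another.

\begin{Def}
A family $\cH=\cH_0\sqcup\cH_1$ of Abel--Plana functions is \emph{admissible} if
\begin{itemize}
\item each $H\in\cH_0$ agrees with $H^{0+}$ on the positive axis, and
\item the reduced symbols of the members of $\cH_1$ are $\CC$-linearly
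independent modulo the span of the reduced symbols of the members of $\cH_0$.
\end{itemize}
\end{Def}

The second condition involves only Taylor series. Nothing is assumed about the
flat function $H-H^{0+}$ when $H\in\cH_1$. We fix a nonempty admissible family
$\cH$ until the end of the proof of Proposition~\ref{criterion}.

\begin{Def}
A germ $F(t,y)$ at the origin of $\RR\times\RR^N$ is \emph{basic} if it has the
form
$$F(t,y)=A\bigl(t,y,(H^{(k)}(y_a^2))_{H,a,k}\bigr).$$
Here $1\leq a\leq N$, only finitely many $H\in\cH$ and $k\geq0$ occur, and $A$
is real analytic near the value which its argument takes at the origin. An
\emph{arc} is a tuple $\hat y\in(t\RR[[t]])^N$. For a smooth germ $F$ we write
$F(t,\hat y)\in\RR[[t]]$ for the result of substituting $\hat y$ in its Taylor
series.
\end{Def}

Basic germs are smooth, and their partial derivatives are basic. The rest of
this section proves the following statement.

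\begin{prop}
\label{lift}
Let $\hat y$ be an arc and let $\fa$ be the set of basic germs $F$ with
$F(t,\hat y)=0$. Suppose that the gradients $\partial_yF(t,\hat y)$, for
$F\in\fa$, span $\RR((t))^N$. Then there is a function
$y:(0,\varepsilon)\to\RR^N$, asymptotic to $\hat y$, such that each $F\in\fa$
satisfies $F(t,y(t))=0$ for all small $t>0$.
\end{prop}

Choose $\Phi\in\fa^N$ with $\det\partial_y\Phi(t,\hat y)\neq0$, and let $\delta$
be the order of this series. We begin with a form of the implicit function
theorem, of the kind due to Tougeron.

\begin{lem}
\label{newton}
Let $M>\delta$ be an integer, and let $P$ be the truncation of $\hat y$ at degree
$M+\delta$. For each small $t$ in a sector or a ray, let $\Phi_t$ be a map on the
ball $|y-P(t)|\leq|t|^M$, either real and smooth or complex and holomorphic.
Suppose that $\Phi_t$ and its first two derivatives are asymptotic, uniformly on
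these balls, to the Taylor series of $\Phi$ and of its corresponding
derivatives. Then for small $t$ the map $\Phi_t$ has exactly one zero $y(t)$ in
the ball, and $y(t)$ is asymptotic to $\hat y$.
\end{lem}

\begin{proof}
The matrix $L=\partial_y\Phi_t(P(t))$ satisfies $\|L^{-1}\|=O(|t|^{-\delta})$.
Hence $y\mapsto y-L^{-1}\Phi_t(y)$ has Lipschitz constant $O(|t|^{M-\delta})$ on
the ball, and it moves the centre by $O(|t|^{M+1})$. So it has a unique fixed
point. If $P_K$ is the truncation of $\hat y$ at a degree $K\geq M+\delta$, then
$|y(t)-P_K(t)|\leq2|L^{-1}\Phi_t(P_K(t))|=O(|t|^{K+1-\delta})$.
\end{proof}

\begin{notation}
\label{setup}
Until the end of the proof of Lemma~\ref{indep}, assume that $N\geq1$ and that
the series $\hat y_1^2,\ldots,\hat y_N^2$ are nonzero and pairwise distinct. Fix
$F_0\in\fa$, and fix expressions for $\Phi$ and $F_0$ as basic germs. They
involve derivatives of order at most some $k_0$ of functions from some nonempty
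finite subfamily of $\cH$.

The index $j$ runs over the pairs $(H,a)$ with $H$ in this subfamily and
$1\leq a\leq N$. We write $H_j,s_j,c_j,\sigma_j$ for $H$ and its exponent, symbol
and reduced symbol. Let $m_j$ be the order of $\hat y_a^2$, and put
$\kappa_j=m_j/s_j$. After substituting a power of $t$ for $t$, we may assume that
every $\kappa_j>1$. Take $M>\delta+m_j+\kappa_j$ for all $j$, take $P$ as in
Lemma~\ref{newton}, and write
$$y=P(t)+t^M\psi,\qquad u_j=y_a^2,\qquad z_j=u_j^{-1/s_j}.$$
The function $t^{-m_j}u_j$ is a polynomial in $(t,\psi)$ which is positive at the
origin. We always take $\arg u_j$ near $m_j\arg t$. Then $t^{\kappa_j}z_j$ is real
analytic in $(t,\psi)$, and its terms of degree less than $\kappa_j$ in $t$ do not
involve $\psi$. Separating these terms gives
$$z_j=q_j(t)+r_j(t,\psi).$$
Here $q_j$ is a finite real combination of negative powers of $t$, whose leading
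term is a positive multiple of $t^{-\kappa_j}$, and $r_j$ is
$t^{\lceil\kappa_j\rceil-\kappa_j}$ times a real analytic function.
\end{notation}

Introduce a variable $w_{j,k}$ to stand for $H_j^{(k)}(u_j)$, and put
$\alpha_j=\lfloor\kappa_j\rfloor+1-\kappa_j\in(0,1]$. Let $\cR_0$ be the ring of
functions $A(t,(t^{\alpha_j})_j,\psi,w)$, where $A(t,T,\psi,w)$ is holomorphic for
$$|t|<\rho,\quad|T_j|<\rho^{\alpha_j},\quad|\psi_a|<\rho,\quad
|w_{j,k}-H_j^{(k)}(0)|<\rho\quad(k\leq k_0)$$
and is a polynomial in finitely many of the other $w_{j,k}$. We fix $\rho>0$ so
small that $\cR_0$ contains $F_0$, the components of $\Phi$, and the functions
$t^{m_j}/u_j$ and $r_j$. It then contains $e^{br_j}$ for all $b\in\CC$. The total
derivative with respect to $\psi_a$ is
$$\nabla_a=\frac{\partial}{\partial\psi_a}
+\sum_{j,k}\frac{\partial u_j}{\partial\psi_a}\,w_{j,k+1}
\frac{\partial}{\partial w_{j,k}}.$$
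Put $\Delta=\det\nabla\Phi$ and $\cR=\cR_0[t^{-1},\Delta^{-1}]$.

Substituting $t^{-M}(\hat y-P)$ for $\psi$ and $\widehat H_j^{(k)}(\hat y_a^2)$
for $w_{j,k}$ turns $F\in\cR$ into a formal series $\widehat F$ in real powers of
$t$ with exponents tending to infinity. This makes sense because
$\widehat\Delta=t^{MN}\det\partial_y\Phi(t,\hat y)\neq0$. Our object of study is
the ideal
$$\fp=\{F\in\cR:\widehat F=0\},$$
which contains $F_0$.

\begin{Def}
A \emph{model} on a closed sector or a ray assigns to each small $t$ in it a
tuple $\eta=(\eta_j)$ of holomorphic functions on the discs
$|u-P_a(t)^2|<|t|^{m_j+1}$. We require, for every $K$, that $\eta_j$ differ from
the truncation of $\widehat H_j$ at degree $K$ by $O(|t|^K)$, uniformly on these
discs. We write $\|\cdot\|$ for the supremum over the discs, and call a tuple $g$
\emph{flat} if $\|g\|$ is flat.
\end{Def}

Let $\eta$ be a model, and replace $H^{(k)}(y_a^2)$ by $\eta_j^{(k)}(y_a^2)$ in
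$\Phi$. By Cauchy's estimates, Lemma~\ref{newton} applies to the resulting maps.
Their zero determines values of $\psi$ and of $w_{j,k}=\eta_j^{(k)}(u_j)$, and we
let $F[\eta](t)$ be the value of $F\in\cR$ there. The function $F[\eta]$ is
asymptotic to $\widehat F$. It is defined for $|t|$ below a bound which does not
depend on $F$, since $\rho$ is fixed.

If $g$ is flat, then $\eta+\tau g$ is a model for $|\tau|\leq2$, and all
estimates are uniform in $\tau$. Also $F[\eta+\tau g]$ is holomorphic in $\tau$.
Differentiating $\Phi[\eta+\tau g]=0$ to eliminate $d\psi/d\tau$, we find
\begin{equation}
\label{vary}
\frac{d}{d\tau}F[\eta+\tau g]
=\sum_{j,k}(D_{j,k}F)[\eta+\tau g]\;g_j^{(k)}\bigl(u_j[\eta+\tau g]\bigr),
\end{equation}
where $D_{j,k}$ is the derivation of $\cR$ given by
$$D_{j,k}F=\frac{\partial F}{\partial w_{j,k}}
-(\nabla F)(\nabla\Phi)^{-1}\frac{\partial\Phi}{\partial w_{j,k}}.$$
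For each $F$, only finitely many $D_{j,k}F$ are nonzero. The difference of two
models $\eta,\eta'$ is flat, so \eqref{vary} and Cauchy's estimates give a
constant $C$, depending on $F$, with
\begin{equation}
\label{lip}
F[\eta]-F[\eta']=O\bigl(|t|^{-C}\|\eta-\eta'\|\bigr).
\end{equation}

\begin{Rk}
\label{order}
We shall twice combine \eqref{vary} with the following observation. Let $Z$ be a
set of holomorphic functions on $|\tau|<2$, all vanishing at $0$. Suppose that
the derivative of each is a locally uniform limit of elements of the ideal
generated by $Z$. Then all members of $Z$ are zero. Otherwise, differentiating a
member with the least order of vanishing at $0$ would give a contradiction.
\end{Rk}

Let $\lambda_1<\cdots<\lambda_p$ be the distinct values of the $\kappa_j$. For
$\theta\in\RR$, the tuples $\eta^{\theta\pm}=(H_j^{(m_j\theta)\pm})_j$ are models
on the sector $V_\theta$ given by $|\arg t-\theta|\leq\pi/(4\lambda_p)$. The
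functions $F[\eta^{\theta\pm}]$ are holomorphic in $t$. Call $\theta$
\emph{singular} if $c_j(m_j\theta)\neq0$ for some $j$. There are finitely many
singular directions modulo $2\pi$. For the other directions the two models agree,
and we write $\eta^\theta$.

\begin{lem}
\label{lateral}
For each $\theta\in\RR$ there is $\varepsilon>0$ such that
$F[\eta^{\theta\pm}](t)=0$ for all $F\in\fp$ and all $t\in V_\theta$ with
$|t|<\varepsilon$.
\end{lem}

\begin{proof}
The functions in question are holomorphic on a common connected domain. So it is
enough to show that each one vanishes for small $t$. By analytic continuation
from a nearby direction, we may assume that $\theta$ is not singular.

Clearing denominators, we may assume that $F\in\cR_0$. Expand $F$ in powers of
the $t^{\alpha_j}$ and group the terms by the class of their exponent modulo
$\ZZ$. This gives an absolutely convergent countable sum
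$F=\sum_{0\leq\gamma<1}t^\gamma F_\gamma$, in which each $F_\gamma\in\cR_0$
involves only integer powers of $t$. As $\widehat F_\gamma\in\CC[[t]]$, each
$F_\gamma$ lies in $\fp$. So we may assume that $F$ involves only integer powers
of $t$.

Choose $0<\epsilon<\pi/2$ so that no singular direction is within $2\epsilon$ of
$\theta$. Let $I_0$ be the circle, and for $1\leq\nu\leq p$ let $I_\nu$ be the
interval $|\vartheta-\theta|\leq\pi/(2\lambda_\nu)+\epsilon$. We define a cochain
$f_\nu$ on $I_\nu$, subdivided at the singular directions. Near a direction
$\vartheta$ it is $F[\eta]$, where
$$\eta_j=\begin{cases}
\eta_j^\theta&\text{if }\nu\geq1\text{ and }\kappa_j\leq\lambda_\nu,\\
\eta_j^{\vartheta\pm}&\text{otherwise,}
\end{cases}$$
and the sign records the side of $\vartheta$. This is a model near $\vartheta$,
because $\eta_j^\theta$ has the required expansion for
$|\arg t-\theta|<\pi/(2\kappa_j)+2\epsilon$. The cochain $f_0$ is well defined on
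the circle, since $F$ is single valued in $t$ and the symbols are periodic. By
\eqref{jump} and \eqref{lip}, the jumps of $f_\nu$ decay at level
$\lambda_{\nu+1}$ when $\nu<p$. The cochain $f_p=F[\eta^\theta]$ has no jumps.

Since $f_0$ is flat, it decays at level $\lambda_1$ by Fact~\ref{watson}(1).
Suppose that $f_{\nu-1}$ decays at level $\lambda_\nu$. Near
$\vartheta\in I_\nu$, the models defining $f_\nu$ and $f_{\nu-1}$ differ only in
the components with $\kappa_j=\lambda_\nu$. There they differ by a finite sum of
jumps \eqref{jump}, taken at the singular directions $\theta'$ between $\theta$
and $\vartheta$. Each such $\theta'$ satisfies
$|\vartheta-\theta'|\leq\pi/(2\lambda_\nu)-\epsilon$, so these jumps decay at
level $\lambda_\nu$ near $\vartheta$. By \eqref{lip}, $f_\nu$ decays at level
$\lambda_\nu$. Fact~\ref{watson}(2) now shows that $f_\nu$ decays at level
$\lambda_{\nu+1}$ if $\nu<p$, and that $f_\nu=0$ if $\nu=p$. The lemma follows by
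induction.
\end{proof}

We next compare the two lateral sums, one exponential at a time. Define
polynomials $p_{j,k}\in\cR[X]$ by
$$\Bigl(\frac{d}{du}\Bigr)^k\exp(-Xu^{-1/s_j})\Big|_{u=u_j}
=p_{j,k}(X)\,e^{-Xz_j}.$$
Then $p_{j,k}$ has degree $k$ and leading coefficient $(z_j/(s_ju_j))^k$. Put
$D_j(X)=\sum_kp_{j,k}(X)D_{j,k}$. Given $\theta\in\RR$, let
$\omega_j=2\pi e^{i\kappa_j\theta}$, and let $\cQ$ be the set of all the functions
$n\omega_jq_j$ with $n\geq1$. For $Q\in\cQ$ define a derivation of $\cR$ by the
finite sum
$$\cD_Q=\sum_{(j,n):\ n\omega_jq_j=Q}\frac{ic_j(m_j\theta)}{n}\,
e^{-n\omega_jr_j}\,D_j(n\omega_j).$$

\begin{lem}
\label{alien}
For every $\theta\in\RR$ and every $Q\in\cQ$ we have $\cD_Q\fp\subseteq\fp$.
\end{lem}

\begin{proof}
The additive group generated by $\cQ$ is countable. So there is a ray in
$V_\theta$ on which the leading term of each nonzero element of the group has
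nonzero real part. We work on this ray, and order the group by the sign of that
real part. If $Q<Q'$, then $e^{Q-Q'}$ is flat. Each $\omega_jq_j$ is positive, so
$\cQ$ is a finite union of increasing sequences and is well ordered. Suppose that
the lemma fails for $\theta$, and let $Q_*$ be the least element for which it
fails.

By \eqref{jump},
$$\eta_j^{\theta+}(u)-\eta_j^{\theta-}(u)
=\sum_{n\geq1}\frac{ic_j(m_j\theta)}{n}\exp(-n\omega_ju^{-1/s_j}).$$
Write $\eta^{\theta+}-\eta^{\theta-}=g+h$, where $g$ consists of the terms with
$n\omega_jq_j<Q_*$ and $h$ of the others. Both tuples are flat. Since
$z_j=q_j+r_j$, formula \eqref{vary} becomes
$$\frac{d}{d\tau}F[\eta^{\theta-}+\tau g]
=\sum_{Q<Q_*}e^{-Q}\,(\cD_QF)[\eta^{\theta-}+\tau g].$$
For fixed small $t$ this series converges absolutely and uniformly in $\tau$. If
$F\in\fp$, then every $\cD_QF$ occurring in it lies in $\fp$. Apply
Remark~\ref{order} to the functions $\tau\mapsto F[\eta^{\theta-}+\tau g](t)$ for
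$F\in\fp$, which vanish at $0$ by Lemma~\ref{lateral}. We obtain
$F[\eta^{\theta-}+g]=0$ for all $F\in\fp$.

Now let $F\in\fp$ and put $\eta_\tau=\eta^{\theta-}+g+\tau h$. We have just shown
that $F[\eta_0]=0$, and $F[\eta_1]=0$ by Lemma~\ref{lateral}. Integrating
\eqref{vary} and multiplying by $e^{Q_*}$ gives
$$\int_0^1(\cD_{Q_*}F)[\eta_\tau]\,d\tau
=-\sum_{Q>Q_*}e^{Q_*-Q}\int_0^1(\cD_QF)[\eta_\tau]\,d\tau.$$
The $r_j$ are bounded. So the contribution of a pair $(j,n)$ to the right side is
at most $|t|^{-C}C^n|e^{Q_*-n\omega_jq_j}|$, with $C$ independent of $n$ and $t$.
For each $j$ these bounds form a geometric series, possibly empty, whose ratio
tends to $0$ and whose first term is flat. Thus the right side is flat. The left
side is asymptotic to $\widehat{\cD_{Q_*}F}$. Hence $\cD_{Q_*}F\in\fp$, contrary
to the choice of $Q_*$.
\end{proof}

\begin{lem}
\label{indep}
If $H_j\in\cH_1$, then $D_{j,k}\fp\subseteq\fp$ for all $k$.
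\end{lem}

\begin{proof}
Let $F\in\fp$. For each $j$ put
$\Pi_j(X)=\sum_k\widehat p_{j,k}(X)\,\widehat{D_{j,k}F}$. This is a polynomial
over the field of formal series in real powers of $t$, and it does not depend on
a direction. As $\widehat p_{j,k}$ has degree exactly $k$, it suffices to show
that $\Pi_j=0$ when $H_j\in\cH_1$.

Call $j$ and $j'$ equivalent if $q_j/q_{j'}$ is a positive rational constant. If
$n\omega_jq_j=n'\omega_{j'}q_{j'}$, then comparing leading exponents gives
$\kappa_j=\kappa_{j'}$. Hence $\omega_j=\omega_{j'}$, and $j$ and $j'$ are
equivalent. From now on $j$ ranges over a single equivalence class. On this class
$\kappa_j$ has a constant value $\kappa$, and $q_j=d_jq$ for one function $q$ and
positive integers $d_j$.

Let $\vartheta\notin\frac\pi2+\pi\ZZ$, and put $\omega=2\pi e^{i\vartheta}$. Apply
Lemma~\ref{alien} with $\theta=\vartheta/\kappa$ and $Q=\nu\omega q$, where $\nu$
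is a positive integer. Note that $c_j(m_j\theta)=\sigma_j(\vartheta)$. The sum
$\sum_{\xi^d=1}\xi^\nu$ equals $d$ if $d$ divides $\nu$, and equals $0$
otherwise. So the conclusion of the lemma may be written as
\begin{equation}
\label{exppoly}
\sum_j\ \sum_{\xi^{d_j}=1}\sigma_j(\vartheta)\,\Pi_j(\nu\omega/d_j)\,
\bigl(\xi e^{-\omega\hat r_j/d_j}\bigr)^\nu=0\qquad(\nu\geq1).
\end{equation}
When $\nu\omega q\notin\cQ$, no $d_j$ divides $\nu$ and this holds trivially.

Over a field of characteristic zero, the sequences $\nu\mapsto\nu^kb^\nu$ for
distinct pairs $(k,b)$ with $b\neq0$ are linearly independent. Suppose that two
bases $\xi e^{-\omega\hat r_j/d_j}$ and $\xi'e^{-\omega\hat r_{j'}/d_{j'}}$ in
\eqref{exppoly} agree. Then $\hat r_j/d_j-\hat r_{j'}/d_{j'}$ is a real constant
whose product with $\omega$ is purely imaginary. Since $\re\omega\neq0$, the
constant is zero. So the bases agree exactly when $\xi=\xi'$ and
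$\hat z_j/d_j=\hat z_{j'}/d_{j'}$.

Fix a value $\hat z$ of $\hat z_j/d_j$. For $d\geq1$ let $S_d(\nu)$ be the sum of
the polynomials $\sigma_j(\vartheta)\Pi_j(\nu\omega/d)$ over the $j$ with
$\hat z_j=d\hat z$; these $j$ have $d_j=d$. Taking for $\xi$ a primitive $d$-th
root of unity in \eqref{exppoly} gives $S_d+S_{2d}+S_{3d}+\cdots=0$. Only
finitely many $S_d$ are nonzero, so all of them vanish by descending induction.
Therefore
$$\sum_{j:\ \hat z_j=d\hat z}\sigma_j(\vartheta)\,\Pi_j(X)=0
\qquad\text{for all }\vartheta\notin\tfrac\pi2+\pi\ZZ.$$
The members $H_j$ of $\cH$ in this sum are distinct. Indeed, $H_j$ and $\hat z_j$
determine $\hat y_a^2$, and hence $a$. The coefficient of each monomial in $X$ and
$t$ thus gives a $\CC$-linear relation among reduced symbols of distinct members
of $\cH$. By admissibility, $\Pi_j=0$ whenever $H_j\in\cH_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift}]
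We use induction on $N$. For $N=0$ basic germs are analytic, and the statement is
clear. Suppose that $\hat y_a=0$, or that $\hat y_a=\pm\hat y_{a'}$ with
$a\neq a'$. Substituting $0$ or $\pm y_{a'}$ for $y_a$ turns the members of $\fa$
into basic germs in one variable fewer, and their gradients span
$\RR((t))^{N-1}$. The induction hypothesis supplies the other coordinates of
$y(t)$, and we define $y_a(t)$ by the same substitution.

Otherwise, let $y(t)$ be the real zero of $\Phi(t,\cdot)$ given by
Lemma~\ref{newton}. Let $F_0\in\fa$ and adopt Notation~\ref{setup}. The
substitution made there does not affect the conclusion. On the positive axis
define a flat tuple $g$ by
$$g_j(u)=\sum_{k\leq k_0}(H_j-H_j^{0+})^{(k)}\bigl(y_a(t)^2\bigr)\,
\frac{(u-y_a(t)^2)^k}{k!}.$$
At $y_a(t)^2$, the functions $\eta_j^{0+}+g_j$ and $H_j$ have the same derivatives
up to order $k_0$. By the uniqueness in Lemma~\ref{newton}, $y(t)$ is the zero
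attached to the model $\eta^{0+}+g$. Hence $F_0(t,y(t))=F_0[\eta^{0+}+g](t)$.

We have $g_j=0$ when $H_j\in\cH_0$. So by Lemma~\ref{indep}, only derivations
which preserve $\fp$ contribute to \eqref{vary}. Lemma~\ref{lateral} and
Remark~\ref{order} now give $F[\eta^{0+}+\tau g](t)=0$ for all $F\in\fp$, all
$|\tau|<2$ and all small $t>0$. Take $F=F_0$ and $\tau=1$.
\end{proof}

\section{Main theorem}
\label{mt}

To apply Fact~\ref{rsw} we need a class of functions which has the required
closure properties and is governed by Proposition~\ref{lift}. We use implicit
definitions, in the spirit of~\cite{JW}, but allow the defining system to depend
on a formal arc. In this section basic germs do not involve $t$.

\begin{Def}
Let $f$ be a smooth germ at $0\in\RR^n$ and let $\hat x$ be an arc. A
\emph{presentation} of $f$ along $\hat x$ consists of an arc $\hat v$ in some
number $N\geq0$ of further variables $v$, and of basic germs
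$\Psi_1,\ldots,\Psi_r,F$ in $(x,v)$, such that
\begin{enumerate}
\item $\Psi(\hat x,\hat v)=0$, and $\partial_v\Psi(\hat x,\hat v)$ has rank $N$
over $\RR((t))$;
\item for some smooth germ $e(x,v)$ with $e(\hat x,\hat v)\neq0$, the product
$e\cdot(f-F)$ lies in the ideal of smooth germs generated by
$\Psi_1,\ldots,\Psi_r$.
\end{enumerate}
We abbreviate (2) as $f\equiv F$. The germ $f$ is \emph{presentable} if it has a
presentation along every arc. We let $\cC_n$ be the set of germs whose partial
derivatives of all orders, including order zero, are presentable.
\end{Def}

The relation $\equiv$ is congruence modulo an ideal, and it persists when
variables or equations are added. Condition (2) implies that
$f(\hat x)=F(\hat x,\hat v)$. Differentiating it shows that $df$ and $dF$,
evaluated on the arc, agree on the kernel of $d\Psi(\hat x,\hat v)$. The rank
condition says that a vector $(\dot x,\dot v)$ in this kernel with $\dot x=0$ is
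zero.

\begin{lem}
\label{closure}
The sets $\cC_n$ are algebras which contain the basic germs and are closed under
partial differentiation. Moreover:
\begin{enumerate}
\item if $f\in\cC_m$ and $g_1,\ldots,g_m\in\cC_n$ vanish at $0$, then
$f(g_1,\ldots,g_m)\in\cC_n$;
\item if $f(x,y)\in\cC_{n+1}$, $f(0)=0$ and $\partial_yf(0)\neq0$, then the
implicit function $\varphi$ with $\varphi(0)=0$ and $f(x,\varphi(x))=0$ lies in
$\cC_n$;
\item if $f$ is smooth and $x_1f\in\cC_n$, then $f\in\cC_n$;
\item a germ in $\cC_1$ with zero Taylor series is zero.
\end{enumerate}
\end{lem}

\begin{proof}
A basic germ presents itself, with $N=r=0$. Closure under differentiation holds
by definition.

(1) Suppose first only that $f$ and the $g_a$ are presentable. Take presentations
$(\Psi^a,G_a)$ of the $g_a$ along $\hat x$, in disjoint sets of variables $v^a$.
Take a presentation $(\Psi(y,v),F(y,v))$ of $f$ along $\hat y=g(\hat x)$. Use all
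of $v^a,y,v$ as further variables, with the equations
$$\Psi^a(x,v^a),\qquad y_a-G_a(x,v^a),\qquad\Psi(y,v).$$
On the kernel of their differentials, $\dot x=0$ forces in turn $\dot v^a=0$,
$\dot y=0$ and $\dot v=0$. Also $g_a(x)\equiv y_a$, so Hadamard's lemma gives
$f(g(x))\equiv f(y)\equiv F(y,v)$. Thus $f\circ g$ is presentable.

Adding a constant clearly preserves presentability. Taking $f$ analytic, we
conclude that sums, products and reciprocals of units are presentable. The
product and chain rules now show that $\cC_n$ is an algebra, that it contains the
reciprocal of each member not vanishing at $0$, and that (1) holds.

(2) Take a presentation $(\Psi,F)$ of $f$ along $(\hat x,\varphi(\hat x))$. Count
$y$ among the further variables, and add $F$ to the equations. On the kernel of
the differentials we have $df=dF=0$. So $\dot x=0$ forces $\dot y=0$, and then
$\dot v=0$. Since $f$ is a smooth unit times $y-\varphi(x)$, we have
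$\varphi\equiv y$. Thus $\varphi$ is presentable, and hence so is every germ
$g(x,\varphi(x))$ with $g\in\cC_{n+1}$. The set of these germs contains
$\varphi$. It is closed under differentiation, because
$\partial_a\varphi=-(\partial_af/\partial_yf)(x,\varphi)$. So $\varphi\in\cC_n$.

(3) Put $g=x_1f$. Let $\beta$ be a multi-index and let $d=|\beta|+1$. Then
$$x_1^d\,\partial^\beta f\in\cC_n\qquad\text{and}\qquad
\partial_1\partial^\beta g=(\beta_1+1)\partial^\beta f+x_1\partial_1\partial^\beta f.$$
If $\hat x_1=0$, add the equation $x_1$ to a presentation of
$\partial_1\partial^\beta g/(\beta_1+1)$. The result presents $\partial^\beta f$.
If $\hat x_1\neq0$, take a presentation $(\Psi,G)$ of $x_1^d\partial^\beta f$ and
put $b=\partial^\beta f(0)$. Add a variable $y$, with arc
$\partial^\beta f(\hat x)-b$, and the equation $x_1^d(y+b)-G$. Since
$\hat x_1\neq0$, the rank condition holds and $\partial^\beta f\equiv y+b$.

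(4) Let $f\in\cC_1$ have zero Taylor series, and take a presentation along
$\hat x=t$. Then $F(\hat x,\hat v)=0$. The germs $x-t,\Psi_1,\ldots,\Psi_r$ show
that Proposition~\ref{lift} applies to the arc $(\hat x,\hat v)$. It gives a
function $v(t)$, asymptotic to $\hat v$, with $\Psi(t,v(t))=0$ and $F(t,v(t))=0$
for small $t>0$. Hence $e(t,v(t))f(t)=0$. The first factor has a nonzero
asymptotic expansion, so $f(t)=0$ for small $t>0$. The same argument applies to
$f(-x)$.
\end{proof}

\begin{prop}
\label{criterion}
If $\cH$ is an admissible family of Abel--Plana functions, then the expansion of
$\RR_\an$ by the restrictions to $[0,1]$ of the members of $\cH$ is o-minimal and
polynomially bounded. It remains o-minimal when $\exp$ is added.
\end{prop}

\begin{proof}
Let $\cC(U)$ consist of the functions on $U\subseteq\RR^n$ whose germ at each
point, translated to the origin, lies in $\cC_n$. Conditions (1)--(3) of
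Fact~\ref{rsw} follow from Lemma~\ref{closure}. For condition (4), suppose that
$f$ is of class $\cC$ on an open ball and has zero Taylor series at the centre.
Its restriction to a diameter is of class $\cC$. The set of points at which this
restriction has zero Taylor series is closed and nonempty, and it is open by
Lemma~\ref{closure}(4). So $f$ vanishes on the ball.

For $H\in\cH$, the function $H(x^2)$ is basic at $0$ and analytic elsewhere, so it
lies in $\cC(\RR)$. The proposition now follows from Facts~\ref{rsw}
and~\ref{pfaff}.
\end{proof}

It remains to check that the canonical products give an admissible family. The
expansion in the next lemma goes back to Barnes; see~\cite[\S2]{MS}. We write
$\mathbf 1_B$ for the indicator function of a set $B$.

\begin{lem}
\label{barnes}
For each $s>0$ we have $\log W_s(x)=E_s(x)+H_s(1/x)$, where $E_s$ is a finite real
combination of functions $x^\gamma$ and $x^\gamma\log x$, and $H_s$ is an
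Abel--Plana function with exponent $s$ and symbol
$$c_s=i\bigl(\mathbf 1_{\pi+\pi s/2+2\pi\ZZ}-\mathbf 1_{\pi-\pi s/2+2\pi\ZZ}\bigr).$$
The function $H_s$ is holomorphic and asymptotic to $\widehat H_s$ on
$|\arg u|<\pi$. If $s<2$, then $H_s=H_s^{0+}$ on the positive axis.
\end{lem}

\begin{proof}
Write $\int_{(b)}$ for $1/(2\pi i)$ times the integral upwards along $\re v=b$.
For $|\arg x|<\pi$ we have the Mellin formula
\begin{equation}
\label{mellin}
\log(1+x)=\int_{(1/2)}\frac{\pi x^v}{v\sin\pi v}\,dv.
\end{equation}
Moving the line to $\re v=b$, where $1/s<b<\lfloor1/s\rfloor+1$, removes the first
$\lfloor1/s\rfloor$ terms of the Taylor series of the logarithm. Replacing $x$ by
$x/n^s$ and summing over $n$ gives
$$\log W_s(x)=\int_{(b)}\frac{\pi\zeta(sv)x^v}{v\sin\pi v}\,dv.$$
Since $\zeta$ grows polynomially in vertical strips, we may move the line to
$\re v=-1/2$. We pass finitely many poles, all real and of order at most two, and
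we let $E_s(x)$ be the sum of their residues. What remains is $H_s(1/x)$, where
$$H_s(u)=\int_{(1/2)}\frac{\pi\zeta(-sv)u^v}{v\sin\pi v}\,dv.$$
This is holomorphic for $|\arg u|<\pi$. Moving the line to the right shows that it
is asymptotic to $\sum_{k\geq1}(-1)^{k+1}\zeta(-sk)u^k/k$ on closed subsectors. By
Cauchy's estimates it is therefore smooth on $[0,\infty)$, with this Taylor
series.

The functional equation of $\zeta$ reads
$$\zeta(-v)=i\bigl(e^{i\pi v/2}-e^{-i\pi v/2}\bigr)\mu(v)\qquad(\re v>0).$$
At $v=sk$ it gives the stated symbol. If $s<2$, insert it in the integral for
$H_s$. For $u>0$, formula \eqref{mellin} and Fubini's theorem then give
$$H_s(u)=i\int_0^\infty
\frac{\log(1+e^{i\pi s/2}uy^s)-\log(1+e^{-i\pi s/2}uy^s)}{e^{2\pi y}-1}\,dy
=H_s^{0+}(u).\qedhere$$
\end{proof}

\begin{lem}
\label{admissible}
The family with $\cH_0=\{H_s:1/s\in\ZZ\}$ and
$\cH_1=\{H_s:1/s\notin\ZZ,\ s\notin2\ZZ\}$ is admissible.
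\end{lem}

\begin{proof}
The first condition holds by Lemma~\ref{barnes}. Let $\chi_s(x)$ be $1$ if $sx$ is
an odd integer, and $0$ otherwise. The reduced symbol of $H_s$ is given by
$$\sigma_s\bigl(\pi x+\tfrac\pi2\bigr)=i\bigl(\chi_s(x)-\chi_s(x+1)\bigr)
\qquad(x\in\RR\smallsetminus\ZZ).$$
It vanishes when $1/s\in\ZZ$. So suppose that $\sum_{s\in S}b_s\sigma_s=0$, where
$S$ is a nonempty finite set of exponents of members of $\cH_1$ and every
$b_s\neq0$. Then $\chi=\sum_{s\in S}b_s\chi_s$ has period $1$ on
$\RR\smallsetminus\ZZ$.

We claim that for each $x\notin\ZZ$ there is $n\in\ZZ$ with $\chi_s(x+n)=0$ for
all $s\in S$. If $x$ is irrational, then for each $s$ at most one $n$ makes
$s(x+n)$ an integer, and the claim follows. Now let $x=e/f$ in lowest terms. Then
$s(x+n)$ is irrational for irrational $s$, so only the rational $s\in S$ matter.
\begin{itemize}
\item If $f$ is odd, choose $n$ so that $e+nf$ is divisible by a large power of
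$2$. Then each $s(x+n)$ has positive $2$-adic valuation, and so is not an odd
integer.
\item If $f$ is even, choose $n$ so that $e+nf$ is prime to the denominators of
all rational $s\in S$. It is also prime to $f$. If $s(e+nf)/f$ were an integer,
then $s$ would lie in $f\ZZ\subseteq2\ZZ$, which is excluded.
\end{itemize}
This proves the claim, and so $\chi$ vanishes on $\RR\smallsetminus\ZZ$. But if
$s$ is the largest element of $S$, then $1/s\notin\ZZ$ and
$\chi(1/s)=b_s\neq0$.
\end{proof}

\begin{thm}
\label{main}
Let $S\subseteq(0,\infty)$. The expansion of $\RR_{\an,\exp}$ by the functions
$W_s$ with $s\in S$ is o-minimal if and only if $S$ contains none of
$4,6,8,\ldots$. In particular, Conjecture~\ref{MSconj} is true.
\end{thm}

\begin{proof}
By Lemma~\ref{admissible} and Proposition~\ref{criterion}, the expansion of
$\RR_{\an,\exp}$ by the restrictions to $[0,1]$ of all the $H_s$ with
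$s\notin2\ZZ$ is o-minimal. For such $s$ it defines $W_s$ on $[1,\infty)$ by
Lemma~\ref{barnes}, and on $(0,1]$ because $W_s$ is entire. It also defines the
elementary function $W_2$. The converse is~\cite[Theorem~1.4(1)]{MS}.
\end{proof}

Padgett and Speissegger~\cite{PS} describe the complex domains on which $\Gamma$
is definable in o-minimal expansions of $(\RR_\cG,\exp)$.
Proposition~\ref{criterion} gives a different kind of statement, which allows
rays in the left half plane.

\begin{cor}
\label{gamma}
Let $\Theta\subseteq(0,\pi)\smallsetminus\{\pi/2\}$. Expand $\RR_{\an,\exp}$ by
the real and imaginary parts of the functions
$x\mapsto\log\Gamma(e^{i\theta}x)$ on $(0,\infty)$, for $\theta\in\Theta$. If no
two elements of $\Theta$ have sum $\pi$, this structure is o-minimal. Otherwise it
defines $\ZZ$.
\end{cor}

\begin{proof}
By Lemma~\ref{barnes} with $s=1$ and analytic continuation, these functions are
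definable over $\RR_{\an,\exp}$ from the real and imaginary parts of
$H_1(e^{-i\theta}u)$ on $[0,1]$. The two parts are Abel--Plana functions with
exponent $1$. Their symbols are linearly independent combinations of the
translates $c_1(\beta-\theta)$ and $c_1(\beta+\theta)$, which have supports
$\frac\pi2\pm\theta+\pi\ZZ$. If no two elements of $\Theta$ have sum $\pi$, all
these supports are disjoint from one another and from $\frac\pi2+\pi\ZZ$. So
Proposition~\ref{criterion} applies, with $\cH_0$ empty.

If $\theta$ and $\pi-\theta$ both lie in $\Theta$, then the structure defines
$|\Gamma(z)\Gamma(-z)|=\pi/|z\sin\pi z|$ for $z=e^{i\theta}x$. Since
$$|\sin\pi z|^2=\sin^2(\pi x\cos\theta)+\sinh^2(\pi x\sin\theta),$$
it defines $\sin^2(\pi x\cos\theta)$ on $(0,\infty)$, and hence $\ZZ$.
\end{proof}

\begin{Rk}
The directions $\frac\pi2+\pi\ZZ$ have to be omitted from the reduced symbol. The
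symbol $c_1$ is nonzero, but the functional equation of $\Gamma$ makes
$H_1(1/(x+1))-H_1(1/x)$ elementary. So $H_1(u)+e^{-1/u}\sin(1/u)$, which is an
Abel--Plana function with the same symbol, is not definable in any o-minimal
expansion of $\RR_{\an,\exp}$.
\end{Rk}

\section{Concluding questions}
\label{cq}

Two natural problems are not settled by the argument above.

The first concerns uniformity. Theorem~\ref{main} adds each $W_s$ as a separate
function of one variable. Miller and Speissegger also ask about the function
$(s,x)\mapsto W_s(x)$ on $(1,2)\times(0,\infty)$, and one may now ask the same on
$(2,4)\times(0,\infty)$. The level of summability varies with $s$, whereas
Lemma~\ref{lateral} handles only finitely many fixed levels. We do not know the
answer on either strip.

The second concerns other sums over the positive integers, such as
$\sum_n\exp(-n^su)$ near $u=0$. The proof of Lemma~\ref{alien} uses the fact that
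each exponential in the jump \eqref{jump} has a constant coefficient, so that the
derivations $\cD_Q$ act on the same ring $\cR$. When the coefficients are
themselves divergent series, one would have to enlarge $\cR$ and control their
Stokes phenomena too. It would be interesting to know what should replace
admissibility in that setting.

\end{document}
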